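\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[$\eps$-neighborhoods of orbits: a short proof]
{Growth of $\eps$-neighborhoods of orbits\\ and multiplicity of fixed
points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c, Resman and \v Zupanovi\'c proved that, for a sublinear
function $f$, the $\eps$-neighborhood of an orbit of $\id-f$ has length
comparable to $f^{-1}(\eps)$. They used this to read the multiplicity of
a fixed point, in a Chebyshev scale, from a single orbit.

We give a short, self-contained proof of both results. Instead of
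counting points of the orbit, we bound the proportion of each gap that
the neighborhood covers, and integrate once. The resulting constants are
explicit. The passage to the inverted Chebyshev scale is one application
of the mean value theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The more degenerate an attracting fixed point is, the more slowly orbits
approach it, and the longer their $\eps$-neighborhoods are. Elezovi\'c,
\v Zupanovi\'c and \v Zubrini\'c \cite{EZZ} made this precise for
differentiable maps. Marde\v si\'c, Resman and \v Zupanovi\'c \cite{MRZ}
extended it to maps $g=\id-f$ that are not smooth at the fixed point,
such as Poincar\'e maps of homoclinic loops; see also \cite{Res}. They
showed that the length of the $\eps$-neighborhood is comparable to
$f^{-1}(\eps)$ \cite[Theorem 2]{MRZ}, and deduced that it detects the
multiplicity of the fixed point \cite[Theorem 3]{MRZ}.

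The proof in \cite{MRZ} splits the neighborhood into a tail and a
nucleus, following Tricot \cite{Tri}, and estimates the index $n_\eps$
that separates them. This takes the limit $f(x_{n+1})/f(x_n)\to1$ along
the orbit, a two-sided comparison of Riemann sums with $\int dx/f$, a
change of variables, and a differential inequality for $f^{-1}$. Both
theorems also rely on a three-part lemma on inverse functions. The later
papers \cite{MRRZ,HMRZ} obtain much finer expansions for special classes
of analytic maps. They keep the splitting and compute $n_\eps$ from a
Fatou coordinate. The results of He, Lapidus \cite{HL} and Eichinger,
Winter \cite{EW} on fractal strings relate the length to the size of the
$n$-th gap, but they concern regularly varying gauge functions.

Our observation is that $n_\eps$ is not needed. The neighborhood covers at
most the proportion $2\eps/f(t)$ of the gap containing a point $t$, and
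sublinearity bounds this proportion by an integrable power of $t$. This
replaces all the steps of the estimate of $n_\eps$. The lemma on inverse
functions is replaced by the single identity \eqref{inv}.

The tools are classical. Summing the covered lengths gap by gap is
standard for fractal strings, see Lapidus, Pomerance \cite{LP}, and
dominating an integrand by a power is standard in regular variation
\cite{BGT}. We count zeros by the usual argument for Chebyshev systems,
see \cite{Mar} and the sketch of \cite[Lemma 1]{MRZ}. We write that
argument out so that the proofs depend only on calculus.

Subsections~\ref{ssdiff} and~\ref{ssnondiff} contain a model computation
and the definitions. The theorems are stated in Section~\ref{sec2} and
proved in Section~\ref{sec3}. Section~\ref{sec4} gives two by-products,
and the Appendix discusses two points in the formulation of
Theorem~\ref{thmB}.

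\subsection{Differentiable case}\label{ssdiff}\

Throughout, $f$ is continuous on $[0,d)$, positive and differentiable on
$(0,d)$, and $f(0)=0$. We put $g=\id-f$ and consider an orbit
$$
S^g(x_0)=\{x_n\mid n\geq0\},\qquad x_{n+1}=g(x_n),
$$
with $x_0\in(0,d)$ and $x_1>0$. The last condition only excludes orbits
that leave $(0,d)$ at the first step. We write $A_\eps$ for the
$\eps$-neighborhood of $S^g(x_0)$ in $\R$, and $|A_\eps|$ for its length.
The notation $F\simeq G$ means that $F/G$ lies between two positive
constants near $0$.

For a smooth $f$ with a zero of order $k\geq2$, one has
$|A_\eps|\simeq\eps^{1/k}$ by \cite{EZZ}. The model $f(x)=x^k$ shows our
method. The gap $(x_{n+1},x_n]$ containing $t$ has length
$x_n^k\geq t^k$, and $A_\eps$ covers at most $2\eps$ of it. So the covered
parts of all the gaps have total length at most
$$
\int_0^\infty\min\Big(1,\frac{2\eps}{t^k}\Big)\,dt
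=\frac{k}{k-1}\,(2\eps)^{1/k}.
$$
The lower bound comes from the gaps below $\eps^{1/k}$, which are covered
entirely.

\subsection{Non-differentiable cases}\label{ssnondiff}\

The following notions are those of \cite{MRZ}. Theorem~\ref{thmA} uses
only the first one.

\begin{definition}\label{defpow}
The function $f$ is \emph{sublinear} if $xf'(x)/f(x)\geq m$ on $(0,d)$ for
a constant $m>1$. It satisfies the \emph{upper power condition} if
$xf'(x)/f(x)\leq M$ on $(0,d)$ for a constant $M$.
\end{definition}

Fix an order $\ell$ with $1\leq\ell\leq\infty$. Indices of scales and of
developments are finite and at most $\ell$.

\begin{definition}\label{defcheb}
Let $u_0,u_1,\ldots$ be continuous on $[0,d)$ and sufficiently smooth on
$(0,d)$. They form a \emph{Chebyshev scale} $\I$ if the \emph{generalized
derivatives}
$$
D_0h=\frac{h}{u_0},\qquad D_{i+1}h=\frac{(D_ih)'}{(D_iu_{i+1})'}
$$
are defined on $(0,d)$, with $(D_iu_{i+1})'>0$, and if $D_iu_j(0)=0$ for
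$i<j$. Values at $0$ are understood as limits.

A function $h$ has a \emph{development of order $\ell$} in $\I$ if the
finite limits $\alpha_i=D_ih(0)$ exist for $i\leq\ell$. Equivalently,
$h=\sum_{i\leq j}\alpha_iu_i+\psi_j$ for each $j\leq\ell$, where
$D_i\psi_j(0)=0$ for $i\leq j$.
\end{definition}

Let $(f_\lambda)$ be a family of functions and $(\I_\lambda)$ a family of
Chebyshev scales, indexed by a topological space $\Lambda$. Generalized
derivatives of $f_\lambda$ are taken in $\I_\lambda$. The family has a
\emph{uniform development of order $\ell$} if, for each $i\leq\ell$,
$D_if_\lambda(x)$ tends to a limit $\alpha_i(\lambda)$ as $x\to0$,
uniformly in $\lambda$, and the function so extended to $[0,d)$ is
continuous in $\lambda$ at each $x$. Let $f=f_{\lambda_0}$ and
$\G=(\id-f_\lambda)$.

\begin{definition}\label{defmult}
The \emph{multiplicity} $\mu_0^{fix}(g,\G)$ is the supremum of the
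integers $q$ for which there are $\lambda_n\to\lambda_0$ and
$\delta_n\to0$ such that $f_{\lambda_n}$ has $q$ distinct zeros in
$(0,\delta_n)$.
\end{definition}

Suppose that the functions $u_i$, $i\geq1$, of the scale
$\I=\I_{\lambda_0}$ are positive and strictly increasing on $(0,d)$. They
vanish at $0$, since $u_i=u_0\,D_0u_i$. Hence $u_i^{-1}(\eps)$ is defined
for small $\eps>0$ and tends to $0$ with $\eps$.

\begin{definition}\label{deforder}
The \emph{lower critical Minkowski order} of $g$ in $\I$ is
$$
\sup\Big\{1\leq i\leq\ell\ \Big|\
\liminf_{\eps\to0}\frac{|A_\eps|}{u_i^{-1}(\eps)}>0\Big\},
$$
with $\sup\emptyset=0$. The \emph{upper} order is defined with $\limsup$.
When the two agree, their value is the \emph{critical Minkowski order}
$m(g,\I)$.
\end{definition}

\section{Main results}\label{sec2}

The first theorem is \cite[Theorem 2]{MRZ}, with explicit constants. The
hypothesis $f'(0)=0$ made there is not needed.

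\begin{theorem}\label{thmA}
Let $f$ be sublinear with constant $m>1$. Then the orbit decreases to $0$
and, for $0<\eps\leq f(x_0)$,
\begin{equation}\label{main}
\frac{x_1}{x_0}\,f^{-1}(\eps)\ \leq\ |A_\eps|\ \leq\
\Big(3+\frac{2}{m-1}\Big)f^{-1}(\eps).
\end{equation}
In particular, $|A_\eps|\simeq f^{-1}(\eps)$ as $\eps\to0$.
\end{theorem}

For the second theorem, let $(f_\lambda)$ have a uniform development of
order $\ell$, and let the functions $u_i$, $i\geq1$, of
$\I=\I_{\lambda_0}$ be positive and strictly increasing. Denote by $\nu$
the least index with $\alpha_\nu(\lambda_0)\neq0$, and put $\nu=\infty$ if
there is none. The \emph{rank condition of order $p$} is the following.
\begin{itemize}
\item[$(R_p)$] $\Lambda$ is a neighborhood of $\lambda_0$ in $\R^N$, and
the map $(\alpha_0,\ldots,\alpha_{p-1})$ is of class $C^1$ near
$\lambda_0$ and has rank $p$ at $\lambda_0$.
\end{itemize}

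\begin{theorem}\label{thmB}
Let $f=f_{\lambda_0}$ be sublinear and satisfy the upper power condition.
Let $1\leq k\leq\ell$, and if $k=\ell$ assume that $\nu<\infty$. The
following are equivalent:
\begin{enumerate}
\item[$(i)$] $D_if(0)=0$ for $i<k$, and $D_kf(0)>0$;
\item[$(i')$] $f\simeq u_k$;
\item[$(ii)$] $|A_\eps|\simeq u_k^{-1}(\eps)$;
\item[$(iii)$] $m(g,\I)=k$.
\end{enumerate}
They imply $\mu_0^{fix}(g,\G)\leq k$. Under $(R_k)$, they imply
\begin{enumerate}
\item[$(iv)$] $\mu_0^{fix}(g,\G)=k$.
\end{enumerate}
Conversely, $(iv)$ implies them if $\nu<\infty$ and $(R_\nu)$ holds, and
also if $(R_{k+1})$ holds.
\end{theorem}

This is \cite[Theorem 3]{MRZ}, with two points made explicit. First,
$\nu<\infty$ is the assumption of finite codimension made in the
introduction of \cite{MRZ}. Second, in the equivalence with $(iv)$, the
order of the rank condition is the index of the first nonzero coefficient
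of $f$. If either point is dropped, the statement is false; see
Remarks~\ref{remcodim} and~\ref{remrank} in the Appendix.

\section{Proof of the main theorems}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Sublinearity says that $f(x)/x^m$ is nondecreasing, so $f(x)/x$ and $f$
are strictly increasing. With $c=x_1/x_0$, it follows that
$cx\leq g(x)<x$ on $(0,x_0]$. Hence the orbit decreases to a zero of $f$,
that is, to $0$.

The gap $(x_{n+1},x_n]$ has length $f(x_n)$. For $t$ in this gap, let
$$
\rho(t)=\min\Big(1,\frac{2\eps}{f(x_n)}\Big)
$$
be the proportion of the gap covered by $A_\eps$. Outside the gaps,
$A_\eps$ consists of two intervals of length $\eps$, so
\begin{equation}\label{gaps}
|A_\eps|=2\eps+\int_0^{x_0}\rho(t)\,dt.
\end{equation}
Put $r=f^{-1}(\eps)\leq x_0$, so that $\eps=f(r)<r$. Since
$t\leq x_n\leq t/c$, we have
$$
\rho(t)=1\ \text{ for }t\leq cr,\qquad
\rho(t)\leq\frac{2f(r)}{f(t)}\leq2\Big(\frac rt\Big)^m\
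\text{ for }t\geq r.
$$
Therefore
$$
cr\leq|A_\eps|\leq2r+r+2\int_r^\infty\Big(\frac rt\Big)^m dt
=\Big(3+\frac2{m-1}\Big)r,
$$
which is \eqref{main}.
\end{proof}

For Theorem~\ref{thmB} we use l'Hospital's rule in the following form.

\begin{lemma}[Leading term]\label{lead}
In any Chebyshev scale, $D_0u_j>0$ on $(0,d)$. If $D_ih(0)=0$ for $i<j$
and $D_jh(0)$ exists, then $h/u_j\to D_jh(0)$ as $x\to0$. In particular,
$u_i/u_j\to0$ for $i>j$.
\end{lemma}

\begin{proof}
We have $D_ju_j=1$. If $i<j$ and $D_{i+1}u_j>0$, then $(D_iu_j)'>0$ and
$D_iu_j(0)=0$, so $D_iu_j>0$. By descending induction, these inequalities
hold for all $i<j$. Since
$$
\frac{(D_ih)'}{(D_iu_j)'}=\frac{D_{i+1}h}{D_{i+1}u_j},
$$
l'Hospital's rule gives $D_ih/D_iu_j\to D_jh(0)$ for $i=j-1,\ldots,0$ in
turn. For $i=0$ this quotient is $h/u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
All the $u_i$ are positive, including $u_0=u_1/D_0u_1$. By
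Lemma~\ref{lead}, $f/u_i\to0$ for $i<\nu$. If $\nu<\infty$, it also gives
$f/u_\nu\to\alpha_\nu(\lambda_0)$, which is therefore positive, and
$f/u_i\to\infty$ for $i>\nu$. So each of $(i)$ and $(i')$ says that
$k=\nu$.

\smallskip
\emph{Comparison with the inverted scale.}
For $i\geq1$ and small $\eps$, write $\eps=f(r)=u_i(x)$. The derivative of
$s\mapsto\log f(e^s)$ lies in $[m,M]$. By the mean value theorem,
$f(r)/f(x)=(r/x)^\theta$ for some $\theta=\theta(\eps)\in[m,M]$, that is,
\begin{equation}\label{inv}
\frac{f^{-1}(\eps)}{u_i^{-1}(\eps)}
=\Big(\frac{u_i(x)}{f(x)}\Big)^{1/\theta}.
\end{equation}
Let $\eps\to0$, so that $x\to0$. By \eqref{inv} and Theorem~\ref{thmA},
the quotient $|A_\eps|/u_i^{-1}(\eps)$ tends to $\infty$ for $i<\nu$, is
comparable to $1$ for $i=\nu$, and tends to $0$ for $i>\nu$. Thus $(ii)$
says that $k=\nu$. Moreover $m(g,\I)=\min(\nu,\ell)$, so $(iii)$ says the
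same, by our assumption in the case $k=\ell$.

\smallskip
It remains to compare $\nu$ with $\mu=\mu_0^{fix}(g,\G)$.

\smallskip
\emph{We always have $\mu\leq\nu$.}
Otherwise $\nu$ is finite, and there are $\lambda_n\to\lambda_0$ and
$\delta_n\to0$ such that $f_{\lambda_n}$ has $\nu+1$ zeros in
$(0,\delta_n)$. Rolle's theorem, applied $\nu$ times, gives a zero
$\xi_n\in(0,\delta_n)$ of $D_\nu f_{\lambda_n}$. By uniformity,
$\alpha_\nu(\lambda_0)=\lim D_\nu f_{\lambda_n}(\xi_n)=0$, a
contradiction.

\smallskip
\emph{If $p\leq\nu$ and $(R_p)$ holds, then $\mu\geq p$.}
The implicit function theorem gives a continuous map $a\mapsto\lambda(a)$
near $0\in\R^p$, with $\lambda(0)=\lambda_0$ and
$\alpha_i(\lambda(a))=a_i$ for $0\leq i<p$. Put $F_a=D_0f_{\lambda(a)}$.
By Lemma~\ref{lead}, if $a_j$ is the first nonzero coordinate of $a$, then
$F_a$ has the sign of $a_j$ near $x=0$.

Fix a small $\delta>0$. Start from $a=0$ and any $y_p\in(0,\delta)$, so
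that $F_a(y_p)>0$. For $j=p-1,\ldots,0$ in turn, move $a_j$ from $0$ to a
value in $(-\delta,\delta)$ of sign opposite to that of $F_a(y_{j+1})$.
Take it so small that the signs of $F_a$ at $y_{j+1},\ldots,y_p$ persist.
Then choose $y_j\in(0,y_{j+1})$ where $F_a$ has the sign of $a_j$. At the
end, $F_a$ alternates in sign at $y_0<\cdots<y_p$, so $f_{\lambda(a)}$ has
$p$ zeros in $(0,\delta)$. Letting $\delta\to0$ gives $\mu\geq p$.

\smallskip
If $k=\nu$, these two bounds give $\mu\leq k$, with equality under
$(R_k)$. Conversely, let $\mu=k$, so that $\nu\geq k$. If $\nu>k$, then
either of $(R_\nu)$ and $(R_{k+1})$ would give $\mu>k$. Hence $\nu=k$.
\end{proof}

\section{Applications}\label{sec4}

For the applications to cyclicity and to Abelian integrals we refer to
\cite[Section 4]{MRZ}. We add two consequences of the proof above.

\subsection{Uniform estimates in families}\

The constants in \eqref{main} depend only on $m$ and $x_1/x_0$, so the
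estimate can remain uniform when the order of the zero changes. For
example, take $f_\lambda(x)=\lambda x^2+x^3$ with $0\leq\lambda\leq1$, and
$x_0=1/4$. We may take $m=2$, and $x_1/x_0\geq1/2$. Thus
$$
\tfrac12\,f_\lambda^{-1}(\eps)\leq|A_\eps|\leq5\,f_\lambda^{-1}(\eps),
\qquad 0<\eps\leq\tfrac1{64},\quad 0\leq\lambda\leq1,
$$
although the rate of growth jumps from $\eps^{1/2}$ to $\eps^{1/3}$ at
$\lambda=0$. For uniform expansions in analytic saddle-node unfoldings,
see \cite{HMRZ}.

\subsection{Examples outside the scope of Theorem~\ref{thmA}}\

Assume only that $f(x)/x$ is nondecreasing. Formula \eqref{gaps} and the
inequalities $t\leq x_n\leq t/c$ remain valid. With
$w=\min(1,2\eps/f)$, they give $\rho(t)\leq w(t)$ on $(0,x_0]$ and
$\rho(t)\geq w(t/c)$ on $(0,cx_0]$. Hence
$$
cJ\leq|A_\eps|-2\eps\leq J,\qquad
J=\int_0^{x_0}w(t)\,dt=s+2\eps\int_s^{x_0}\frac{dt}{f(t)},
$$
where $s=f^{-1}(2\eps)$ and $2\eps\leq f(x_0)$. The quantity $2\eps+J$ has
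the form of the continuous time length of \cite{MRRZ}, with a primitive of
$-1/f$ in place of the Fatou coordinate.

For $f(x)=ax$, $0<a<1$, we recover the known rate
$|A_\eps|\simeq\eps(-\log\eps)$. For $f(x)=x/(-\log x)$ we get
$|A_\eps|\simeq\eps(\log\eps)^2$, whereas
$f^{-1}(\eps)\simeq\eps(-\log\eps)$. This is the example used in
\cite{MRZ} to show that Theorem~\ref{thmA} fails for $m=1$.

\section{Appendix}\label{sec5}

Two examples show that the provisos in Theorem~\ref{thmB} are necessary.

\begin{remark}[Finite codimension]\label{remcodim}
Take $\I=\{1,x,x^2\}$, $\ell=2$ and $f(x)=x^3$, so that $\nu=\infty$. Then
$|A_\eps|\simeq\eps^{1/3}$ and $m(g,\I)=2$. Thus $(iii)$ holds for
$k=\ell$, while $(i)$ and $(ii)$ fail.
\end{remark}

\begin{remark}[Order of the rank condition]\label{remrank}
For an arbitrary integer $k$, conditions $(R_k)$ and $(iv)$ together do
not imply $(i)$. Take $f_\lambda(x)=\lambda+x^2$ and $\lambda_0=0$, in the
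scale $\{1,x,x^2,\ldots\}$. Then $(R_1)$ holds. The function $f_\lambda$
has one positive zero for $\lambda<0$ and none for $\lambda\geq0$, so
$\mu_0^{fix}(g,\G)=1$. However, $f=u_2$, so $(i)$ fails for $k=1$.
\end{remark}

\end{document}
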